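\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ghost-free $F(R,T,\Box T)$-gravity and inflation in a dust-filled Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $F(R,T,\Box T)$-gravity, where $T$ is the trace of the energy-momentum tensor of a barotropic fluid with conserved particle number. We find necessary and sufficient conditions for the absence of ghosts on flat FLRW backgrounds. Besides the known functions linear in $\Box T$, they admit a new family, nonlinear in $\Box T$. For $F=R-2f(T)+h(T)\Box T$ we derive the exact quadratic action of scalar perturbations. The term $h\Box T$ removes the short-wavelength instability that forbids slow-roll inflation of a perfect fluid, although the power functions proposed earlier do not inflate once $T$ is varied through the fluid variables. We construct a model in which dust alone drives inflation and then becomes ordinary matter, with no ghost at any time or wavelength. It predicts $n_t=n_s-1$. At leading order in slow roll it realizes every tensor-to-scalar ratio $0<r<8(1-n_s)$, and for an explicit choice of parameters we prove $r<0.021$ at the measured value of $n_s$.
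\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Observations point to two periods of accelerated expansion in the history of the Universe. The late one was discovered with type Ia supernovae \cite{SN}. The early one, inflation, is known mainly through the spectrum of primordial perturbations. Planck, ACT, SPT and BICEP/Keck data give the scalar index $n_s=0.9682\pm0.0032$ and the 95\% limit $r<0.034$ on the tensor-to-scalar ratio. With DESI data added these become $n_s=0.9728\pm0.0029$ and $r<0.035$ \cite{Balkenhol}. The cause of the acceleration is unknown in both periods.

One may look for it in the gravitational sector, as in the $R^2$ model \cite{Starobinsky}, or in the way matter enters the equations. The second route includes $f(R,T)$-gravity \cite{HLNO} and theories with derivatives of matter variables \cite{Pani,HLS,HS}. Tretyakov \cite{Tretyakov} joined these ideas in the Lagrangian $F(R,T,\Box T)$. He argued that only the functions $f(R,T)+h(T)\Box T$ avoid a ghost, and he proposed inflation in a dust-filled Universe, with $r\simeq0.1$. That work varies $T$ as an independent field and takes $n_s$ and $r$ from the formulas for a canonical inflaton. The resulting $r$ is now excluded.

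It has since become clear that $T$ has to be varied through the variables of the fluid \cite{FC,BA}. When this is done, $R+f(T)$ reduces to general relativity with a different equation of state. Such a fluid cannot support stable slow-roll inflation, because its squared sound speed is close to $-1$ (cf. \cite{Chen}). The coupling $RT$ has been treated in this way at the background level \cite{BBD}. Derivatives of the density also appear in the effective theory of fluids \cite{Ballesteros}, where they are small corrections. We know of no such treatment of $F(R,T,\Box T)$ with the derivative terms kept exactly.

Here we give this treatment and go beyond both results of \cite{Tretyakov}. We find exact no-ghost conditions, which allow a larger class of functions. We then obtain inflation from dust, with spectra derived from the perturbation equations of the theory and compatible with the data above. Section \ref{sec:2} contains the field equations and the no-ghost conditions. Section \ref{sec:3} treats the background and perturbations for a concrete class of functions, Sec. \ref{sec:4} presents the inflationary model, and Sec. \ref{sec:5} concludes. We use the signature $(-+++)$ and $8\pi G=1$.

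\section{Field equations and the absence of ghosts.}\label{sec:2}

We describe the fluid by Brown's action \cite{Brown},
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12F(R,T,Y)-\rho(n)+J^i(\partial_i\theta+\varpi_a\partial_i\xi^a)\right],\qquad Y\equiv\Box T .
\label{S}
\end{equation}
Here $J^i=nu^i$ is the particle current and $n=|J|$. The multiplier $\theta$ enforces $\nabla_iJ^i=0$, and $\varpi_a,\xi^a$ describe vorticity. The pressure is $p=n\rho_n-\rho$, where subscripts denote derivatives. We choose the sign $T=\rho-3p$ and assume $dT/dn\neq0$, so that $n$ and $\rho$ are functions of $T$.\footnote{The option of dropping the matter Lagrangian $-\rho$, allowed in \cite{Tretyakov}, therefore only shifts $F$ by a function of $T$.}

We may treat $T$ as a separate field if we impose its relation to $J^i$ with a multiplier $\mu$:
\begin{equation}
L=\tfrac12F(R,T,\Box T)-\rho(T)+\mu\,[\,n(T)-|J|\,]+J^i(\partial_i\theta+\varpi_a\partial_i\xi^a).
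\label{L}
\end{equation}
Variation with respect to $T$ and $J^i$ gives
\begin{equation}
\mu\, n_T=\rho_T-\tfrac12(F_T+\Box F_Y),\qquad \mu u_i=-\partial_i\theta-\varpi_a\partial_i\xi^a ,
\label{mu}
\end{equation}
so $\mu$ is the effective chemical potential. Variation of the metric at fixed $\sqrt{-g}J^i$ gives
\begin{equation}
F_RR_{ik}+(g_{ik}\Box-\nabla_i\nabla_k)F_R-\nabla_{(i}F_Y\nabla_{k)}T-\tfrac12g_{ik}\left[F-\nabla_l(F_Y\nabla^lT)\right]
=n\mu\,u_iu_k+(n\mu-\rho)g_{ik}.
\label{Ein}
\end{equation}
For $F_Y=0$ this is the equation found in \cite{BA} in Brown's variables. The equation $F_T+\Box F_Y=0$ used in \cite{Tretyakov} is the extra condition $\mu=\rho_n$, which does not follow from (\ref{S}).

We call a flat FLRW solution \emph{ghost-free} if the kinetic matrices of its tensor, vector and scalar perturbations, after the constraints are solved, are positive definite at all sufficiently large wave numbers $k$. We consider backgrounds with $F_R\neq0$, $\mu\neq0$ and a nonzero Einstein-frame Hubble rate. We also assume that the Hessian of $F$ with respect to $(R,Y)$ has constant rank $j$ near the background values.

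\subsection{Reduction to first derivatives.}

We use auxiliary fields, as is usual for theories with $\Box R$ \cite{Wands,NYM}, and keep track of degeneracy, as in higher-order scalar-tensor theories \cite{LN}. Put
\[
A=F_R,\qquad B=F_Y,\qquad W=AR+BY-F .
\]
At fixed $T$ the map $(R,Y)\mapsto(A,B)$ has rank $j$. Locally, therefore, $A$ and $B$ are functions of $T$ and of $j$ coordinates $\lambda$ on its image. The same is true of $W$, because $dW=R\,dA+Y\,dB$ at fixed $T$. Hence $F$ is the stationary value of
\begin{equation}
A(\lambda,T)R+B(\lambda,T)\Box T-W(\lambda,T)
\label{Leg}
\end{equation}
with respect to $\lambda$. For $j=2$ this is an ordinary Legendre transformation. For $j=1$, differentiating $RA_\lambda+YB_\lambda=W_\lambda$ gives
\[
(W_{\lambda\lambda}-RA_{\lambda\lambda}-YB_{\lambda\lambda})\,d\lambda=A_\lambda dR+B_\lambda dY\neq0 .
\]
The stationary point is thus nondegenerate, and $\lambda$ is a true auxiliary field.

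Tensor perturbations get their kinetic term from $AR$, so we need $A>0$. We can then pass to the metric $Ag_{ik}$, replacing $n$ by $A^{-3/2}n$ and $\mu$ by $A^{-1/2}\mu$. For potential flow, $J^i$ and $\mu$ can be eliminated from (\ref{L}) algebraically. With $\sigma^I=(\lambda,T)$ and $U=(\rho+W/2)/A^2$, the result is
\begin{equation}
L=\tfrac12R-\tfrac12G_{IJ}\nabla_i\sigma^I\nabla^i\sigma^J-U(\sigma)\pm n(\sigma)\sqrt{-\nabla_i\theta\nabla^i\theta},
\label{EF}
\end{equation}
\begin{equation}
G_{IJ}\,d\sigma^Id\sigma^J=\frac32\frac{dA^2}{A^2}+\frac{dB\,dT}{A},
\label{G}
\end{equation}
where the sign in (\ref{EF}) is that of $\mu$. The last term of (\ref{EF}) has the form of a cuscuton \cite{ACG} with a field-dependent coefficient. On a flat FLRW background $\mu=\dot\theta$, and
\begin{equation}
3H^2=\tfrac12G_{IJ}\dot\sigma^I\dot\sigma^J+U,\qquad
-2\dot H=G_{IJ}\dot\sigma^I\dot\sigma^J+n\mu,\qquad na^3=\mathrm{const}.
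\label{bg}
\end{equation}

\subsection{Kinetic terms of the perturbations.}

Throughout this subsection we work in the Einstein frame and write $q=k/a$.

For vector modes we return to the term $-\mu|J|$ of (\ref{L}). Displace the fluid world lines by a transverse vector $\boldsymbol\pi$ and introduce a transverse shift $\boldsymbol{\mathcal N}$. The density changes only at second order, by $\delta|J|=-\frac12na^2(\dot{\boldsymbol\pi}+\boldsymbol{\mathcal N})^2$ up to a spatial divergence. Adding the Einstein term and eliminating the shift, we get
\begin{equation}
L_2=a^3\left[\tfrac14k^2\boldsymbol{\mathcal N}^2+\tfrac12n\mu a^2(\dot{\boldsymbol\pi}+\boldsymbol{\mathcal N})^2\right]
\;\longrightarrow\;\frac{a^5n\mu}{2}\,\frac{q^2}{q^2+2n\mu}\,\dot{\boldsymbol\pi}^2 .
\label{vec}
\end{equation}
Vector modes are therefore ghost-free exactly when $\mu>0$, and then at every $k$.

For scalar modes let the lapse be $1+\nu$, the shift $\mathcal N_i=\partial_i\chi$, and $\delta\theta=2y/n$. The fluid term of (\ref{EF}), including the volume element, is
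\begin{equation}
\sqrt{g^{(3)}}\;n(\sigma)\left[\mu+\delta\dot\theta-\frac{\partial_i\chi\,\partial_i\delta\theta}{a^2}-\frac{(\partial_i\delta\theta)^2}{2\mu a^2}\right]
\label{fl}
\end{equation}
up to cubic terms. Choose the flat gauge $g_{ij}=a^2\delta_{ij}$ and put $Q^I=\delta\sigma^I$. Integrating $\delta\dot\theta$ by parts with the help of $na^3=\mathrm{const}$, we find
\begin{align}
\frac{L_2}{a^3}={}&\tfrac12G_{IJ}(\dot Q^I\dot Q^J-q^2Q^IQ^J)-U\nu^2-\nu G_{IJ}\dot\sigma^I\dot Q^J
+q^2\chi\left(2H\nu-G_{IJ}\dot\sigma^IQ^J-2y\right)\nonumber\\
&-\frac{2q^2}{n\mu}y^2-2y\,\dot Q^I\partial_I\ln n+\dots
\label{L2}
\end{align}
The dots stand for terms of the types $QQ$, $Q\dot Q$, $\nu Q$ and $yQ$, whose coefficients do not depend on $k$.

The field $\chi$ imposes $H\nu=y+\frac12G_{IJ}\dot\sigma^IQ^J$. After this substitution the terms containing $y$ are $-Dy^2-2y(\ell_I\dot Q^I+m_IQ^I)$, where $m_I$ does not depend on $k$ and
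\[
D=\frac{U}{H^2}+\frac{2q^2}{n\mu},\qquad \ell_I=\partial_I\ln n+\frac{G_{IJ}\dot\sigma^J}{2H}.
\]
Thus $y$ obeys a constraint, and eliminating it gives
\begin{equation}
\frac{L_2}{a^3}=\tfrac12K_{IJ}\dot Q^I\dot Q^J-\tfrac12q^2G_{IJ}Q^IQ^J+\dots,\qquad
K_{IJ}=G_{IJ}+\frac{2\ell_I\ell_J}{D}.
\label{K}
\end{equation}
The omitted $QQ$ and $Q\dot Q$ terms stay bounded as $k\to\infty$.

For $\mu>0$ the second term of $K$ is nonnegative at large $k$ and tends to zero. On the kernel of $G$ we have $\ell_I=\partial_I\ln n$. It follows that $K$ is positive definite at large $k$ if and only if $G$ is positive semidefinite and $dn$ does not vanish on any nonzero vector of its kernel.

\subsection{The ghost-free functions.}

It remains to find the signature of (\ref{G}).

For $j=2$ the fields are $A$, $B$ and $T$. The term $dB\,dT$ has a negative direction, so there is a ghost.

For $j=1$ and $F_{RR}=0$ we have $F_{RY}=0$ and $F_{YY}\neq0$. We can take $\lambda=B$, and then $A_\lambda=0$ at the point in question. Hence $\det G=-1/(4A^2)$, and again there is a ghost.

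For $j=1$ and $F_{RR}\neq0$ we can take $\lambda=A$. Then $B=B(A,T)$, with $B_A=F_{RY}/F_{RR}$ and $B_T=F_{YT}-F_{RT}F_{RY}/F_{RR}$. We find
\begin{equation}
G_{AA}=\frac{3}{2A^2}>0,\qquad \det G=\frac{6B_T-AB_A^2}{4A^3}.
\label{det}
\end{equation}
If the determinant vanishes, the kernel is spanned by $\partial_T-\frac13AB_A\partial_A$. The derivative of $\ln(A^{-3/2}n)$ along this vector is $n_T/n+B_A/2$, where $n$ is the original density.

For $j=0$ the only field is $T$, and $G_{TT}=(3A_T^2+2AB_T)/(2A^2)$.

We have thus proved the following. \emph{The background is ghost-free if and only if $F_R>0$, $\mu>0$, and one of two cases holds. Either $F$ is linear in $R$ and $\Box T$, with}
\begin{equation}
3F_{RT}^2+2F_RF_{YT}>0,
\label{c0}
\end{equation}
\emph{or}
\begin{equation}
F_{RR}\neq0,\qquad F_{RR}F_{YY}=F_{RY}^2,\qquad
6F_{RR}\left(F_{RR}F_{YT}-F_{RT}F_{RY}\right)>F_RF_{RY}^2 .
\label{c1}
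\end{equation}
\emph{Equality is also allowed in (\ref{c0}) if $2n_T/n\neq3F_{RT}/F_R$, and in the last relation of (\ref{c1}) if $2n_T/n\neq-F_{RY}/F_{RR}$.}

When the inequalities are strict, (\ref{K}) shows that all scalar modes travel at the speed of light as $k\to\infty$, so there is no gradient instability at short wavelengths. If in addition $U\geq0$, then $D>0$ and $K$ is positive at every $k$.

\subsubsection*{Comparison with the class $f(R,T)+h(T)\Box T$.}

For this class with $f_{RR}\neq0$, the strict inequality in (\ref{c1}) is the condition $h'>0$ of \cite{Tretyakov}. For $f$ linear in $R$, (\ref{c0}) also allows negative $h'$, namely $h'>-3f_{RT}^2/(2f_R)$.

The case $F_{RY}\neq0$ of (\ref{c1}) is new. The argument of \cite{Tretyakov} takes $F_R$ and $F_Y$ to be independent fields, which is correct only for $j=2$. The general member of the new family is the stationary value of (\ref{Leg}) with $\lambda=A$, where $B(A,T)$ and $W(A,T)$ are arbitrary apart from $6B_T>AB_A^2$ and nondegeneracy. Two examples are
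\begin{equation}
F=R+\frac{(R+\beta\Box T)^2}{6M^2}+\alpha T\Box T,\qquad
F=\frac{(M^2+\beta\Box T)^2}{M^2-R}-M^2+\alpha T\Box T .
\label{ex}
\end{equation}
In the first, $B=\beta(A-1)+\alpha T$, and (\ref{c1}) holds for $0<F_R<6\alpha/\beta^2$. In the second, $B=2\beta\sqrt A+\alpha T$. For $6\alpha>\beta^2$ it satisfies (\ref{c1}) in the whole domain $R<M^2$, $M^2+\beta\Box T>0$.

If $T$ is regarded as an independent field and the fluid is dropped, then $K=G$. The new family is therefore ghost-free in the setting of \cite{Tretyakov} too.

\section{Cosmology for a concrete class of functions.}\label{sec:3}

We now take dust, $T=\rho=n$, and the class used for inflation in \cite{Tretyakov}. In our conventions it is
\begin{equation}
F=R-2f(T)+h(T)\Box T .
\label{min}
\end{equation}
Here $A=1$, $G_{TT}=h'$ and $U=\rho+f(\rho)$.

\subsection{The background.}

Put $N=\ln a$ and
\begin{equation}
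\epsilon=-\frac{\dot H}{H^2},\qquad \epsilon_h=\frac92\rho^2h'(\rho),\qquad \epsilon_f=\frac{\rho\mu}{2H^2},\qquad \gamma=3-\epsilon_h .
\label{eps}
\end{equation}
Since $\dot\rho=-3H\rho$, Eqs. (\ref{bg}) become
\begin{equation}
H^2=\frac{U(\rho)}{3-\epsilon_h(\rho)},\qquad
\epsilon=\epsilon_h+\epsilon_f=\frac32\left(\frac{\rho U'}{U}+\frac{\rho\,\epsilon_h'}{3-\epsilon_h}\right).
\label{Fr}
\end{equation}
Given $f$ and $h$, the expanding solution is unique up to a shift of time and a rescaling of $a$. Conversely, any pair of functions $H(\rho)$ and $\epsilon_h(\rho)$ determines $f$ and $h'$. The no-ghost conditions are $\epsilon_h\geq0$ and $\epsilon_f>0$, so $H$ decreases and a Big Rip cannot occur.

The models of \cite{Tretyakov} have $f\propto\rho^m$ and $h\propto\rho^l$ with positive coefficients, $m>1$ and $l>0$. For them $\rho U'/U\geq1$ and $\epsilon_h'>0$, so (\ref{Fr}) gives $\epsilon>3/2$. These models do not accelerate when particle number is conserved, and other functions are needed.

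\subsection{Scalar perturbations.}

It is now convenient to use the gauge $\delta\rho=0$, with $g_{ij}=a^2e^{2\zeta}\delta_{ij}$. We add (\ref{fl}) to the usual ADM expansion of the Einstein and scalar terms \cite{Maldacena}. The terms $\zeta^2$ and $\nu\zeta$ without gradients cancel by (\ref{bg}). With $x=k/(aH)$, what remains is
\begin{equation}
\frac{L_2}{a^3}=-3(\dot\zeta-H\nu)^2+\epsilon_hH^2\nu^2+q^2(\zeta^2+2\nu\zeta)+2q^2\chi(H\nu-\dot\zeta-y)-6y\dot\zeta-\frac{x^2}{\epsilon_f}y^2 .
\label{L2z}
\end{equation}
The constraint from $\chi$ is $H\nu=\dot\zeta+y$. Integration by parts turns $q^2(\zeta^2+2\zeta\dot\zeta/H)$ into $-\epsilon q^2\zeta^2$, and we obtain
\[
\frac{L_2}{a^3}=\epsilon_h\dot\zeta^2-\epsilon q^2\zeta^2-\left(\gamma+\frac{x^2}{\epsilon_f}\right)y^2-2y\left(\gamma\dot\zeta-Hx^2\zeta\right).
\]
Eliminating $y$ gives the exact action of a single mode,
\begin{equation}
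S_2=\int dN\,a^3H\left[\epsilon_h\zeta_N^2-\epsilon x^2\zeta^2+\frac{\epsilon_f\,(\gamma\zeta_N-x^2\zeta)^2}{x^2+\gamma\epsilon_f}\right].
\label{S2}
\end{equation}
The coefficient of $\zeta_N^2$ is $\Delta/(x^2+\gamma\epsilon_f)$, where $\Delta=\epsilon_hx^2+3\gamma\epsilon_f$. For $0<\epsilon_h<3$ and $\epsilon_f>0$ it lies between $\epsilon_h$ and $3$, so there is no ghost at any wavelength.

Let $2a^3HP$ be the momentum conjugate to $\zeta$. The equations of motion are
\begin{equation}
\begin{aligned}
\Delta\,\zeta_N&=(x^2+\gamma\epsilon_f)P+\gamma\epsilon_fx^2\zeta,\\
\Delta\,[P_N+(3-\epsilon)P]&=-x^2\left[\gamma\epsilon_fP+(\epsilon_h^2x^2+3\epsilon\gamma\epsilon_f)\zeta\right].
\end{aligned}
\label{sys}
\end{equation}
They hold for any time dependence of $\epsilon_h$ and $\epsilon_f$. For $x\ll1$ they give $P=O(x^2)\zeta$, up to a part decaying as $1/(a^3H)$, and then $\zeta_N=O(x^2)\zeta$. Thus $\zeta$ is conserved outside the horizon.

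As a check, $\epsilon_f\to0$ gives the equation for a canonical inflaton. For ordinary dust, $\epsilon_h=0$ and $\epsilon_f=3/2$, the combination $\zeta+2P/9$ is constant at all $k$, as the comoving curvature perturbation should be.

\subsubsection*{The slow-roll limit and the case $h=0$.}

Let $\epsilon_h$ and $\epsilon_f$ be constant, and put
\begin{equation}
b^2=\frac{9\epsilon_f}{\epsilon_h},\qquad P=\epsilon_h\left(\Pi-\frac{b^2}{3}\zeta\right).
\label{b}
\end{equation}
Written for $\zeta$ and $\Pi$ at fixed $b$, the system (\ref{sys}) is regular at $\epsilon=0$, including the region of small $x$. Up to corrections of order $\epsilon$ it reads
\begin{equation}
\zeta_N=\frac{x^2}{x^2+b^2}\,\Pi,\qquad \Pi_N+3\Pi=(b^2-x^2)\zeta .
\label{sr}
\end{equation}
The corresponding local frequency is
\begin{equation}
\omega^2=q^2\,\frac{q^2-b^2H^2}{q^2+b^2H^2}.
\label{disp}
\end{equation}
A dispersion relation of this rational form appears, in flat space, in \cite{Ballesteros}.

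For $h=0$ the matter is a perfect fluid with density $3H^2$ and pressure $(2\epsilon-3)H^2$. Its squared sound speed is $-1+\frac23\epsilon-\epsilon_N/(3\epsilon)$, which is close to $-1$ in slow roll. Perturbations then grow at the rate $q$, without bound as $k\to\infty$.

For $h'>0$, Eq. (\ref{disp}) shows that all modes with $q>bH$ oscillate. A mode can grow only while it passes through the band $q<bH$, and it freezes soon afterwards. For $b$ of order a few, the instability is replaced by a finite amplification near horizon crossing, which we estimate below.

\section{An inflationary model and its parameters.}\label{sec:4}

Choose a density $\rho_e>0$ and numbers $0<\epsilon_0<1$, $0<\kappa<1$. With $z=T^2/\rho_e^2$, let
\begin{equation}
\begin{aligned}
h(T)&=\frac{\kappa}{9\rho_e}\left[\left(\tfrac32+\epsilon_0\right)\arctan\frac{T}{\rho_e}+\left(\tfrac32-\epsilon_0\right)\frac{\rho_eT}{\rho_e^2+T^2}\right],\\
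f(T)&=T\left[1-\frac{\kappa z\,(3/2+\epsilon_0z)}{3(1+z)^2}\right](1+z)^{\epsilon_0/3-1/2}-T .
\end{aligned}
\label{model}
\end{equation}
Substitution in (\ref{eps}) and (\ref{Fr}) gives the exact solution
\begin{equation}
3H^2=\rho\,(1+z)^{\epsilon_0/3-1/2},\qquad
\epsilon=\frac{3/2+\epsilon_0z}{1+z},\qquad
\epsilon_h=\frac{\kappa z}{1+z}\,\epsilon,\qquad z\propto a^{-6}.
\label{sol}
\end{equation}
At all times $0<\epsilon_h<\epsilon<3/2$. By (\ref{vec}) and (\ref{S2}), the whole history is free of ghosts at all wavelengths.

For $z\gg1$ the Universe undergoes power-law inflation with $\epsilon=\epsilon_0$, $\epsilon_h=\kappa\epsilon_0$ and $b^2=9(1-\kappa)/\kappa$. Inflation ends at $z=1/(2-2\epsilon_0)$. For $z\ll1$ we have $f=O(T^3)$, $h\simeq\kappa T/(3\rho_e^2)$ and $3H^2\simeq\rho$, which is the usual dust stage.

Departures from the power law are of relative order $1/(\epsilon_0z)$, and $z\sim e^{300}$ fifty e-folds before the end. We neglect them for the observed modes, which remain frozen during the exit by (\ref{sys}).

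\subsubsection*{The spectral indices.}

For $x\gg1$ the leading part of (\ref{S2}) is the action of a canonical inflaton with slow-roll parameter $\epsilon_h$. The vacuum mode is therefore
\begin{equation}
\zeta\simeq\frac{e^{-ik\tau}}{2a\sqrt{\epsilon_hk}},
\label{vac}
\end{equation}
where $\tau$ is conformal time. In the power-law stage, (\ref{sys}) depends on $k$ and time only through $x$. At a given $x$ the amplitude (\ref{vac}) is proportional to $H_kk^{-3/2}$, where $H_k\propto k^{-\epsilon_0/(1-\epsilon_0)}$ is the Hubble rate at $x=1$. Hence the scalar spectrum is proportional to $H_k^2$. So is the tensor spectrum, which obeys the equation of general relativity. To all orders in $\epsilon_0$,
\begin{equation}
n_s-1=n_t=-\frac{2\epsilon_0}{1-\epsilon_0},
\label{ns}
\end{equation}
as in ordinary power-law inflation \cite{LM}.

\subsubsection*{The tensor-to-scalar ratio.}

From here on we work at leading order in $\epsilon_0$. Since $\partial_N=-x\partial_x$, Eq. (\ref{sr}) becomes
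\begin{equation}
\left(\frac{x^2+b^2}{x^4}\,\zeta'\right)'+\frac{x^2-b^2}{x^4}\,\zeta=0 .
\label{ode}
\end{equation}
Normalize its solution by $\zeta\simeq xe^{ix}$ at large $x$, and put $\Gamma(b)=|\zeta(0)|^2$. Then (\ref{vac}) and the tensor spectrum $2H^2/\pi^2$ give
\begin{equation}
\mathcal P_\zeta=\frac{H^2\,\Gamma(b)}{8\pi^2\epsilon_h},\qquad
r=\frac{16\kappa\epsilon_0}{\Gamma(b)}=\frac{144\,\epsilon_0}{(9+b^2)\,\Gamma(b)} .
\label{r}
\end{equation}
The observed amplitude of $\mathcal P_\zeta$ fixes $\rho_e$ and does not restrict $n_s$ or $r$.

The function $\Gamma$ is continuous for $b\geq0$, and $\Gamma(0)=1$ because $\zeta=(x+i)e^{ix}$ at $b=0$. Continuity at $b=0$ needs a comment, since (\ref{ode}) is singular at $x=0$. For $x\leq1$ and bounded $b$, the second equation of (\ref{sr}) gives $|\Pi|\leq c\,(x^2+b^2)\sup|\zeta|$, apart from a decaying initial term. The first then gives $|\zeta_N|\leq c\,x^2\sup|\zeta|$, with $c$ independent of $b$. So $\zeta$ approaches $\zeta(0)$ uniformly in $b$.

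To bound $\Gamma$ from below, put $\psi=\zeta\sqrt{x^2+b^2}/x^2$. Equation (\ref{ode}) turns into
\begin{equation}
\psi''=(V-1)\psi,\qquad V=\frac{6}{x^2}+\frac{2b^2-4}{x^2+b^2}+\frac{b^2}{(x^2+b^2)^2}.
\label{V}
\end{equation}
Our solution behaves as $e^{ix}$ at infinity and as $b\zeta(0)/x^2$ at the origin. Let $\varphi$ be the real solution with $\varphi\simeq x^3$ at the origin, so that $\varphi\simeq C\sin(x+\delta)$ at infinity. The Wronskian of $\psi$ and $\varphi$ has modulus $5b|\zeta(0)|$ at one end and $|C|$ at the other. Therefore
\begin{equation}
\Gamma(b)=\frac{C^2}{25b^2}.
\label{C}
\end{equation}

For $b^2\geq2$ the potential $V$ decreases. The quantity $E=\varphi'^2+(1-V)\varphi^2$ then increases, because $E'=-V'\varphi^2$, and it tends to $C^2$. Thus $C^2\geq E(X)$ for every $X$.

Now suppose that a positive function $\varphi_0=x^3[1+O(x^2)]$ satisfies $\varphi_0''\leq(V-1)\varphi_0$ on $(0,X]$. The Wronskian $\varphi'\varphi_0-\varphi\varphi_0'$ starts from zero and does not decrease while $\varphi>0$. Hence $\varphi\geq\varphi_0$ and $\varphi'/\varphi\geq\varphi_0'/\varphi_0$ on the whole interval. It follows that
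\begin{equation}
C^2\geq\frac{\varphi_0(X)^2}{X^2}\left[\left(\frac{X\varphi_0'(X)}{\varphi_0(X)}\right)^2+X^2\big(1-V(X)\big)\right],
\label{bound}
\end{equation}
provided that $\varphi_0'(X)$ and the square bracket are nonnegative.

For $b>2$ we may take $\varphi_0=x^3$ and $X^2=b^2-4$. The bracket equals $3-b^2X^2/(X^2+b^2)^2\geq11/4$, so
\begin{equation}
\Gamma(b)\geq\frac{11\,(b^2-4)^2}{100\,b^2}.
\label{large}
\end{equation}
Thus $r\to0$ as $b\to\infty$, while $r\to16\epsilon_0$ as $b\to0$. By continuity, \emph{at leading order in slow roll the model (\ref{model}) realizes every value $0<r<8(1-n_s)$.}

A large $b$ is not needed to satisfy the data. Take $\kappa=1/2$, that is $b=3$, and write $s=x^2$. For
\[
\varphi_0=x^3\left(1+\frac s9\right)e^{-s/14}
\]
direct differentiation gives
\[
\frac{\varphi_0''}{\varphi_0}-(V-1)=\frac{s\,(s-19)}{49\,(s+9)}-\frac{9}{(s+9)^2},
\]
which is negative for $0<s\leq19$. At $X^2=19$ we have
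\[
\frac{\varphi_0^2}{X^2}=361\left(\frac{28}{9}\right)^2e^{-19/7},\qquad
\frac{X\varphi_0'}{\varphi_0}=\frac{23}{14},\qquad X^2(1-V)=\frac{2573}{784}.
\]
Equations (\ref{bound}), (\ref{C}) and (\ref{r}) now yield
\begin{equation}
C^2\geq\frac{361\cdot521}{9}\,e^{-19/7}>1384,\qquad \Gamma(3)>6.15,\qquad r<1.31\,\epsilon_0 .
\label{main}
\end{equation}
By (\ref{ns}), $\epsilon_0=(1-n_s)/(3-n_s)$. For the two central values of \cite{Balkenhol} we obtain
\begin{equation}
\begin{aligned}
n_s&=0.9682:&\epsilon_0&=0.01565,&r&<0.021,\\
n_s&=0.9728:&\epsilon_0&=0.01342,&r&<0.018 .
\end{aligned}
\label{num}
\end{equation}
Both lie well below the observational limits. The neglected corrections to $r$ are of relative order $\epsilon_0$.

The two factors that suppress $r$ in (\ref{r}) have analogues elsewhere. A factor like $\kappa$ arises when an inflaton is supplemented by a separate cuscuton field \cite{Ito,BGM}. Amplification like that described by $\Gamma$ occurs in models with a transiently imaginary sound speed \cite{GR}. Here both come from the single term $h(T)\Box T$, and the only matter present is dust.

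\section{Conclusions.}\label{sec:5}

We have formulated $F(R,T,\Box T)$-gravity with $T$ varied through the variables of a conserved fluid. Its ghost-free FLRW backgrounds are described by $F_R>0$, $\mu>0$ and (\ref{c0}) or (\ref{c1}). These conditions admit functions nonlinear in $\Box T$, which were previously thought to contain a ghost. We have also shown that the term $h(T)\Box T$ allows dust to drive slow-roll inflation without the short-wavelength instability of a perfect fluid. The model (\ref{model}) has a smooth exit, fits the present values of $n_s$ and $r$, and predicts $n_t=n_s-1$ in place of the relation $n_t=-r/8$.

These results have limits. The stability analysis is linear and concerns flat FLRW backgrounds. The constraint for the velocity potential is elliptic in the rest frame of the fluid, so the theory has an instantaneous interaction, as cuscuton theories do. In (\ref{model}) the function $f$ cancels the rest energy of the dust at high density. This tuning is unavoidable in the class (\ref{min}), since $\rho$ falls as $a^{-3}$ while $H$ hardly changes.

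We have not computed the bispectrum, which may be sizeable when modes are amplified \cite{GR} and could bound $b$ from above. Nor have we treated the modes that are still near the horizon when inflation ends, or the production of radiation. These questions, and the cosmology of the new family (\ref{c1}), are left for further work.

\begin{thebibliography}{99}

\bibitem{SN} A.~G.~Riess et al., Astron. J. {\bf 116}, 1009 (1998); S.~Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).

\bibitem{Balkenhol} L.~Balkenhol et al., arXiv:2512.10613.

\bibitem{Starobinsky} A.~A.~Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).

\bibitem{HLNO} T.~Harko, F.~S.~N.~Lobo, S.~Nojiri and S.~D.~Odintsov, Phys. Rev. D {\bf 84}, 024020 (2011), arXiv:1104.2669.

\bibitem{Pani} P.~Pani, T.~P.~Sotiriou and D.~Vernieri, Phys. Rev. D {\bf 88}, 121502 (2013).

\bibitem{HLS} T.~Harko, F.~S.~N.~Lobo and E.~N.~Saridakis, arXiv:1405.7019.

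\bibitem{HS} Z.~Haghani and S.~Shahidi, arXiv:1912.00601.

\bibitem{Tretyakov} P.~V.~Tretyakov, Eur. Phys. J. C {\bf 78}, 896 (2018), arXiv:1810.11313.

\bibitem{FC} S.~B.~Fisher and E.~D.~Carlson, Phys. Rev. D {\bf 100}, 064059 (2019), arXiv:1908.05306.

\bibitem{BA} C.~G.~B\"ohmer and E.~Al-Nasrallah, arXiv:2509.24843.

\bibitem{Chen} X.~Chen, H.~Firouzjahi, M.~H.~Namjoo and M.~Sasaki, JCAP {\bf 09}, 012 (2013), arXiv:1306.2901.

\bibitem{BBD} D.~Batic, C.~G.~B\"ohmer and D.~Dutykh, arXiv:2605.14479.

\bibitem{Ballesteros} G.~Ballesteros, JCAP {\bf 03}, 001 (2015), arXiv:1410.2793.

\bibitem{Brown} J.~D.~Brown, Class. Quantum Grav. {\bf 10}, 1579 (1993).

\bibitem{Wands} D.~Wands, Class. Quantum Grav. {\bf 11}, 269 (1994), arXiv:gr-qc/9307034.

\bibitem{NYM} A.~Naruko, D.~Yoshida and S.~Mukohyama, Class. Quantum Grav. {\bf 33}, 09LT01 (2016), arXiv:1512.06977.

\bibitem{LN} D.~Langlois and K.~Noui, JCAP {\bf 02}, 034 (2016), arXiv:1510.06930.

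\bibitem{ACG} N.~Afshordi, D.~J.~H.~Chung and G.~Geshnizjani, Phys. Rev. D {\bf 75}, 083513 (2007), arXiv:hep-th/0609150.

\bibitem{Maldacena} J.~Maldacena, JHEP {\bf 05}, 013 (2003).

\bibitem{LM} F.~Lucchin and S.~Matarrese, Phys. Rev. D {\bf 32}, 1316 (1985).

\bibitem{Ito} A.~Ito, A.~Iyonaga, S.~Kim and J.~Soda, Phys. Rev. D {\bf 99}, 083502 (2019), arXiv:1902.08663.

\bibitem{BGM} N.~Bartolo, A.~Ganz and S.~Matarrese, JCAP {\bf 05}, 008 (2022), arXiv:2111.06794.

\bibitem{GR} S.~Garcia-Saenz and S.~Renaux-Petel, JCAP {\bf 11}, 005 (2018).

\end{thebibliography}

\end{document}
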